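\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[cm]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\def\Real{\mathbb R}
\def\E{\mathbb E}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\rank{\operatorname{rank}}
\def\oc{\text{OuterCover}}
\def\cover{\text{CapacitatedCover}}

\begin{document}
\title{A Constant-Factor Approximation for Multi-Covering\\ with Capacitated Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study covering with disks under hard capacities. The input consists of $n$ clients and a family of disks in the plane. Each client must be assigned to a prescribed number of distinct disks containing it, and each disk can accept a prescribed number of clients. The task is to use as few disks as possible. We give a randomized polynomial time $O(1)$ approximation when the disks have arbitrary radii and a common capacity, and more generally whenever a larger disk never has a smaller capacity. No disk is enlarged or duplicated, and no capacity is exceeded. The previous bound was $O(\log n)$, even for unit demands. For arbitrary capacities we obtain an $O(\log\log n)$ approximation, and we show that this matches the integrality gap of the natural linear program. Both algorithms come from a reduction that removes hard capacities from unweighted covering problems in any set system.
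\end{abstract}

\section{Introduction}
The problem we address is as follows. The input is a set $X$ of $n$ points (clients) in the plane and a family $\cD$ of $m$ closed disks. Each client $x$ has a positive integer {\em demand} $\kappa(x)$, and each disk $D$ has a positive integer {\em capacity} $u(D)$. A subfamily $\cC\subseteq\cD$ is {\em feasible} if every client $x$ can be assigned to $\kappa(x)$ distinct disks of $\cC$ that contain it, in such a way that each disk $D$ receives at most $u(D)$ clients. We seek a feasible subfamily of minimum size, and refer to this as the {\em capacitated multi-cover} problem. The capacities are {\em hard}: a disk can be selected only once.

The capacities are {\em uniform} if they are all equal. They are {\em monotone} if $u(D)\ge u(D')$ whenever $D$ has strictly larger radius than $D'$. The monotone case thus includes arbitrary disks with uniform capacities, as well as congruent disks with arbitrary capacities.

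By an $f$-approximation we mean a randomized polynomial time algorithm that always returns a feasible subfamily, of expected size at most $f$ times the optimum.

\subsection{Related Work}
Multi-covering with disks models fault-tolerant service in a wireless network, and without capacities it is well understood. When the disks are given, constant factor approximations are due to Chekuri, Clarkson and Har-Peled~\cite{CCH} and, with weights, to Bansal and Pruhs~\cite{BP}. The latter work builds on quasi-uniform sampling~\cite{Var,CGKS}. When each server chooses its radius and pays a power of it, Bhowmick, Varadarajan and Xue~\cite{BVX} gave a constant factor approximation. This was later extended to metric spaces~\cite{BIV}, and improved to an approximation scheme in fixed dimension~\cite{HFWX}. In all of these results a disk may serve any number of clients.

With hard capacities, Wolsey's analysis of the greedy algorithm~\cite{Wol} gives an $O(\log n)$ approximation in any set system. To our knowledge, nothing better has been known for disks of arbitrary radii, even with uniform capacities and unit demands. Progress has come from relaxing the problem. If a set may be selected several times, uniform capacities add only a constant to the ratio for set cover~\cite{BKL}. Bandyapadhyay, Bhowmick, Inamdar and Varadarajan~\cite{BBIV} considered hard capacities that are uniform or monotone. They obtained constant factor approximations by allowing the algorithm, but not the optimum, to enlarge the balls. Bandyapadhyay~\cite{Ban} reduced the enlargement needed in metric spaces, and asked for a constant factor approximation in the Euclidean setting with no enlargement at all. For congruent disks with uniform capacities and unit demands, Mishra et al.~\cite{MJDR} report an approximation scheme.

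Hard capacities are better understood when each client lies in at most $f$ sets. Chuzhoy and Naor~\cite{CN} gave a constant factor approximation for vertex cover, and Saha and Khuller~\cite{SK} obtained $O(f)$ for hypergraphs. The ratio $f$ has since been achieved~\cite{Kao,Wong}. These bounds do not help for disks, where $f$ can be as large as $m$.

The word ``capacitated'' is also used for covering programs in which a chosen set supplies a fixed amount to {\em every} point it contains. Clients do not compete for a set in that model. Chakrabarty, Grant and K\"onemann~\cite{CGK} reduce it to multi-covering and to covering with priorities; see also~\cite{CGKS,BP}. Priorities will play a similar role here.

\subsection{Our Results}
We obtain an $O(1)$ approximation for capacitated multi-cover with disks and monotone capacities (Theorem~\ref{thm:main}). This answers the question of~\cite{Ban} in the plane, and does so for arbitrary demands.

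The result comes from a reduction that uses no geometry (Theorem~\ref{thm:reduction}). With uniform capacities, it says that hard capacities cost only a constant factor beyond rounding the uncapacitated linear program. So we also get $O(1)$ approximations with uniform capacities for pseudo-disks and for halfspaces in $\Real^3$. For these families and for disks, arbitrary capacities admit an $O(\log\log n)$ approximation (Theorem~\ref{thm:general}). For disks, this is the exact order of the integrality gap (Theorem~\ref{thm:gap}).

Geometric rounding methods rely on there being few distinct ways in which a client can be covered by a small number of disks. With capacities, the linear program spreads a client over an arbitrary subset of the disks containing it, and this property is lost. We restore it by first opening a maximal family of disks that can be {\em saturated} simultaneously. Such a family is small, since each member serves many clients. Its maximality guarantees that the clients left over can overload no other disk. The remaining disks may therefore be treated as uncapacitated.

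If capacities differ, a saturated disk of small capacity may not pay for itself. We therefore forbid each client to use disks whose capacity is below a threshold. For monotone capacities, what remains is a multi-cover version of the {\em outer cover} of~\cite{BVX}, in which each client must be covered by sufficiently large disks. Outer covers are computed in~\cite{BVX} by enlarging disks, which we cannot do. Section~\ref{sec:outer} computes them without enlargement. Section~\ref{sec:algo} presents the reduction, and Section~\ref{sec:ratio} analyzes it.

Two ingredients of the reduction are borrowed. The thresholds are chosen by filtering, as in Lin and Vitter~\cite{LV}. Clients that rely almost entirely on disks with large fractional value are treated following~\cite{CN,SK}: we cancel cycles, sample, and spend $O(1)$ further disks for each such disk.

\section{Preliminaries}
\label{sec:prelim}
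Unless disks are mentioned, $\cD$ may be any family of subsets of $X$. We assume that $\cD$ itself is feasible and that $u(D)\le n$ for all $D$. Truncating the capacities at $n$ preserves both uniformity and monotonicity.

The natural relaxation has a variable $z_D$ for each set and a variable $a_{xD}$ for each pair with $x\in D$. We put $a_{xD}=0$ for $x\notin D$. It minimizes $\sum_D z_D$ subject to
\begin{equation}
\label{eq:lp}
\sum_D a_{xD}=\kappa(x)\ \ \forall x,\qquad
\sum_x a_{xD}\le u(D)\,z_D\ \ \forall D,\qquad
0\le a_{xD}\le z_D\le 1\ \ \forall x,D.
\end{equation}
Its optimal value $z^*$ is a lower bound on the size of any feasible subfamily.

A {\em partial assignment} to $\cC\subseteq\cD$ consists of numbers $b_{xD}\in[0,1]$, nonzero only if $x\in D\in\cC$, with $\sum_D b_{xD}\le\kappa(x)$ and $\sum_x b_{xD}\le u(D)$. The last sum is the {\em load} of $D$. The {\em deficiency} of $b$ is $\sum_x\kappa(x)-\sum_{x,D}b_{xD}$. Partial assignments are flows in a network with arcs of capacity $\kappa(x)$ from a source to the clients, unit arcs from clients to sets, and arcs of capacity $u(D)$ from the sets to a sink.

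\begin{lemma}
\label{lem:complete}
If $\cC$ has a partial assignment of deficiency $\Delta$, then in polynomial time we can make $\cC$ feasible by adding at most $\Delta$ sets.
\end{lemma}
\begin{proof}
An integral maximum flow for $\cC$ has deficiency at most $\Delta$. Augment it in the network for $\cD$ until all demands are met, which takes at most $\Delta$ augmentations. Each augmenting path changes the load of only one set, the last one on the path. Add the sets whose load becomes positive.
\end{proof}

A {\em cell} of a subfamily $\cD'$ is a nonempty collection of the form $\{D\in\cD'\mid x\in D\}$ with $x\in X$. Let $\varphi\ge1$ be non-decreasing and let $c$ be a constant. A set system has {\em shallow cell complexity} $(\varphi,c)$ if, for all $m'$ and $k$, any $m'$ of its sets have at most $m'\varphi(m')k^c$ cells of size at most $k$. Any $m'$ disks have $O(km')$ such cells~\cite{CS,Sha}. The function $\varphi$ is likewise constant for pseudo-disks and for halfspaces in $\Real^3$~\cite{CGKS}. We use the following rounding result, in which there are no capacities.

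\begin{theorem}[Bansal and Pruhs~\cite{BP}]
\label{thm:bp}
Consider $m$ sets with shallow cell complexity $(\varphi,c)$, and an integer demand for each element. Let $w\in[0,1]^m$ be such that the sets containing each element have total $w$-value at least its demand. A randomized polynomial time algorithm selects distinct sets that cover each element at least as often as it demands. The expected number of sets selected is $O(\log(2\varphi(m)))\cdot\sum_D w_D$.
\end{theorem}

\section{OuterCover: Algorithm for covering with thresholds}
\label{sec:outer}
A {\em ranking} gives each set a positive integer $\rank(D)$ such that
\begin{equation}
\label{eq:rank}
\rank(D)\le\rank(D')\quad\Longrightarrow\quad u(D')\le 2u(D).
\end{equation}
Suppose each client $x$ in some $X'\subseteq X$ has a demand $\kappa'(x)$ and a {\em threshold} $t(x)$. We say that $D$ is {\em eligible} for $x$ if $x\in D$ and $\rank(D)\le t(x)$. An {\em outer cover} is a subfamily that contains at least $\kappa'(x)$ eligible sets for every $x\in X'$. Capacities play no further part in this definition.

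A ranking has {\em rounding factor} $\gamma$ if there is a randomized polynomial time procedure $\oc(X',\kappa',t,w)$ with the following guarantee. Given any $X'$, $\kappa'$, $t$ and any $w\in[0,1]^{\cD}$ satisfying
\begin{equation}
\label{eq:outer}
\sum_{D\text{ eligible for }x}w_D\ \ge\ 8\kappa'(x)\qquad\forall x\in X',
\end{equation}
it returns an outer cover that uses only sets with $w_D>0$ and has expected size at most $\gamma\sum_D w_D$.

This section supplies two such procedures. Later sections need only the statements of Lemmas~\ref{lem:few} and~\ref{lem:mono}.

\subsection{Rankings with Few Values}
\begin{lemma}
\label{lem:few}
Suppose $\cD$ has shallow cell complexity $(\varphi,c)$, and $\lfloor\log_2u(D)\rfloor$ takes $q$ distinct values. Then $\cD$ has a ranking with rounding factor $O(\log(2q\varphi(m)))$.
\end{lemma}
\begin{proof}
Give ranks $1,\dots,q$ in decreasing order of $\lfloor\log_2u(D)\rfloor$, so that (\ref{eq:rank}) holds. Keep the sets with $w_D>0$, and replace each by the set of clients for which it is eligible. Consider any subfamily of the new system. The cell of a client with threshold $t$ is a cell, in the original system, of the members of rank at most $t$. So the new system has shallow cell complexity $(q\varphi,c)$, and Theorem~\ref{thm:bp} applies.
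\end{proof}

\subsection{Cutting Disks into Pieces}
Now let $\cD$ be a family of disks with monotone capacities. We may assume that all radii are positive. Sort the disks by non-increasing radius, breaking ties by non-increasing capacity, and let the rank of a disk be its position. Capacities are non-increasing in this order, so (\ref{eq:rank}) holds. Disks with $w_D=0$ are ignored below.

Divide the directions into eight closed cones of angle $45^\circ$. By (\ref{eq:outer}), each $x\in X'$ has a cone $W$ with this property: the eligible disks $D$ whose centers $c_D$ satisfy $x-c_D\in W$ have total $w$-value at least $\kappa'(x)$. Associate $x$ with one such cone. We compute an outer cover for the clients of each cone separately, and return the union.

Fix a cone $W$, and choose orthonormal coordinates $(\xi,\zeta)$ in which its axis has direction $(1,-1)$. A {\em dyadic square} is a half-open square of a grid $2^i\mathbb Z\times2^i\mathbb Z$, $i\in\mathbb Z$. For a disk $D$ of radius $r$, let $\ell$ be the power of two with $r/40<\ell\le r/20$. The {\em pieces} of $D$ are the sets $Q\cap D$, where $Q$ is a dyadic square of side $\ell$ that meets $D\cap(c_D+W)$. A disk has $O(1)$ pieces, and they are pairwise disjoint.

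Every piece can be written as
\[ \{(\xi,\zeta)\in Q\mid \zeta\ge f(\xi)\}, \]
where $f$ is a non-decreasing function on the horizontal range of $Q$. If $Q\subseteq D$, we take $f\equiv-\infty$. Otherwise, a point $p\in Q\cap D\cap(c_D+W)$ is at distance at least $r-\sqrt2\,\ell>0.92r$ from $c_D$. Relative to $c_D$, its abscissa then lies in $[0.35r,0.93r]$ and its ordinate is at most $-0.35r$. Thus $Q$ lies below $c_D$, with relative abscissae in $[0.3r,0.98r]$. We let $f$ describe the lower semicircle of $D$, which is increasing there.

Take any $M$ pieces and list them as $A_1,\dots,A_M$ in order of the ranks of their disks. Write $Q_j$, $f_j$ and $r_j$ for the square, function and radius belonging to $A_j$. If $i<j$, then $Q_i$ either contains $Q_j$ or is disjoint from it. Let $I_j=\{i<j\mid Q_i\supseteq Q_j\}$.

\begin{claim}
\label{cl:interval}
For $i\in I_j$, the abscissae in the horizontal range of $Q_j$ at which $f_j<f_i$ form a (possibly empty) interval.
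\end{claim}
\begin{proof}
This is clear if either function is $-\infty$. Otherwise let $g=f_j-f_i$. If $r_j=r_i$, the two graphs lie on translates of one convex curve, so $g$ is monotone. Suppose $r_j<r_i$. A lower semicircle of radius $r$ satisfies $f''=(1+f'^2)^{3/2}/r$. Hence $g''>0$ wherever $g'=0$, and $g$ has no interior local maximum. In both cases $\{g<0\}$ is an interval.
\end{proof}

\subsection{Counting Shallow Cells}
Call a pair $i<j$ {\em $k$-shallow} if some point of $A_i\cap A_j$ lies in at most $k$ of the pieces $A_1,\dots,A_j$. Such a point is a {\em witness} for the pair. Note that $i\in I_j$ for any $k$-shallow pair.

\begin{claim}
\label{cl:planar}
There are at most $5M$ pairs that are $2$-shallow.
\end{claim}
\begin{proof}
Let $F_j=\min_{i\in I_j}f_i$, with $F_j\equiv+\infty$ if $I_j$ is empty. Define
\[ N_j=\{(\xi,\zeta)\in\operatorname{int}Q_j\mid f_j(\xi)<\zeta<F_j(\xi)\}. \]
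This open set is contained in $A_j$ and avoids all earlier pieces. So the sets $N_j$ are pairwise disjoint.

Each $N_j$ is connected or empty. Indeed, let $\zeta^-$ and $\zeta^+$ be the ordinates of the bottom and top of $Q_j$. The projection of $N_j$ to the $\xi$-axis is determined by the conditions $f_j<f_i$ for $i\in I_j$, together with $f_j<\zeta^+$ and $\zeta^-<F_j$. Each condition defines an interval, by Claim~\ref{cl:interval} or by monotonicity. So $N_j$ is an open set whose projection and vertical sections are intervals.

Say that $N_i$ and $N_j$ are {\em in contact} if some point has a neighborhood that is divided by an arc into a part within $N_i$ and a part within $N_j$. Since the sets are disjoint, open and connected, the contact graph is planar. It has at most $3M$ edges. We finish by showing that, for each $j$, all but two of the $2$-shallow pairs $(i,j)$ are in contact.

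Let these pairs be $(i_1,j),\dots,(i_s,j)$, with witnesses $(\xi_b,\zeta_b)\in Q_j$. For each $b$,
\begin{equation}
\label{eq:witness}
\max\{f_j(\xi_b),f_{i_b}(\xi_b)\}\ \le\ \zeta_b\ <\ f_l(\xi_b)\qquad\forall l\in I_j\setminus\{i_b\}.
\end{equation}
It follows that the $\xi_b$ are distinct, and we number them in increasing order. Fix $1<b<s$ and put $i=i_b$. By (\ref{eq:witness}), $f_j<f_i$ at $\xi_{b-1}$ and at $\xi_{b+1}$. By Claim~\ref{cl:interval}, the same holds at $\xi_b$. Monotonicity and (\ref{eq:witness}) also give
\[ \zeta_{b-1}<f_i(\xi_{b-1})\le f_i(\xi_b)\le\zeta_b<f_{i_{b+1}}(\xi_b)\le f_{i_{b+1}}(\xi_{b+1})\le\zeta_{b+1}. \]
Therefore $p=(\xi_b,f_i(\xi_b))$ lies in the interior of $Q_j$, and hence of $Q_i$. Near $\xi_b$ we have $f_j<f_i<f_l$ for all $l\in I_j\setminus\{i\}$. This index set contains $I_i$. Thus, near $p$, the points below the graph of $f_i$ belong to $N_j$, and the points above it belong to $N_i$.
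\end{proof}

We pass from $2$ to any $k\ge2$ by the sampling argument of Clarkson and Shor~\cite{CS}. Retain each piece independently with probability $1/k$. A $k$-shallow pair is retained and becomes $2$-shallow with probability at least $k^{-2}(1-1/k)^{k-2}\ge1/(ek^2)$. By Claim~\ref{cl:planar}, the sample has at most $5M/k$ such pairs in expectation. So there are $O(kM)$ pairs that are $k$-shallow.

Now form a set system on the clients associated with $W$, with one set for each piece. The set contains $x$ if the piece contains $x$ and its disk has rank at most $t(x)$. Consider the cell of a client $x$ among $A_1,\dots,A_M$. Suppose that it has size at most $k$, and that its last member is $A_j$. Then it consists of all the pieces among $A_1,\dots,A_j$ that contain $x$. Its other members therefore come from
\[ B_j=\{i\mid (i,j)\text{ is $k$-shallow}\}. \]
For $i\in B_j$ we have $x\in Q_j\subseteq Q_i$, so $x$ lies in $A_i$ exactly when it lies in the disk of $A_i$. By the bound for disks, there are $O(1+k|B_j|)$ possibilities for the cell. Summing over $j$ gives $O(k^2M)$ cells of size at most $k$. The system thus has shallow cell complexity $(O(1),2)$.

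Give each piece the $w$-value of its disk. This fractionally meets the demands of the clients associated with $W$, and has total value $O(\sum_D w_D)$. Apply Theorem~\ref{thm:bp}, and return the disks of the selected pieces. Distinct pieces containing a client belong to distinct disks, so this is an outer cover for these clients. We have proved:

\begin{lemma}
\label{lem:mono}
Any family of disks with monotone capacities has a ranking with rounding factor $O(1)$.
\end{lemma}

\section{Computing a covering for the capacitated problem}
\label{sec:algo}
We return to an arbitrary set system, equipped with a ranking. Algorithm~\ref{alg:main} lists the steps of our reduction, and the text below defines the terms it uses.

\begin{algorithm}[ht]
\caption{$\cover(X,\cD,\kappa,u)$}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute an optimal solution $(a,z)$ of (\ref{eq:lp}), the heavy sets $\cH$, and the light sets $\cL$.
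\STATE Compute the spread clients $X_1$, their demands $\kappa'$, and their thresholds $t$.
\STATE Let $\cS\subseteq\cL$ be a maximal saturable family.
\STATE Let $X_2$ consist of those $x\in X_1$ for which the eligible sets $D\in\cL\setminus\cS$ have $\sum_D a_{xD}\ge\lambda(x)/4$.
\STATE Let $w_D\leftarrow256z_D$ for $D\in\cL\setminus\cS$, and $w_D\leftarrow0$ for all other sets.
\STATE $\cN\leftarrow\oc(X_2,\kappa',t,w)$.
\STATE For each $H\in\cH$, compute the anchored clients $X_H$ and the greedy family $\cG_H$.
\STATE Form $\cR$ by including each $D\in\cL$ independently with probability $16z_D$. Let $\cR'\leftarrow\cR$.
\FORALL{$H\in\cH$ with $g_H(\cR)<e_H$}
\STATE $\cR'\leftarrow\cR'\cup\cG_H$.
\ENDFOR
\STATE Make $\cH\cup\cS\cup\cN\cup\cR'$ feasible using Lemma~\ref{lem:complete}, and return the result.
\end{algorithmic}
\end{algorithm}

A set is {\em heavy} if $z_D\ge1/256$, and {\em light} if $0<z_D<1/256$. All heavy sets are selected. Let
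\[ \lambda(x)=\sum_{D\in\cL}a_{xD} \]
be the part of the demand of $x$ that the linear program places on light sets. We call $x$ {\em spread} if $\lambda(x)\ge1/8$. Half the capacity of each light set is reserved for the spread clients, and half for the other clients.

\subsection{Spread Clients}
Let $X_1$ be the set of spread clients. For $x\in X_1$, put $\kappa'(x)=\lceil\lambda(x)\rceil$, so that
\begin{equation}
\label{eq:kappa}
\kappa'(x)\le\kappa(x)\qquad\text{and}\qquad\kappa'(x)\le8\lambda(x).
\end{equation}
Let $t(x)$ be the smallest $t$ such that the light sets of rank at most $t$ have $\sum_D a_{xD}\ge\lambda(x)/2$.

A {\em half assignment} to a family $\cS\subseteq\cL$ consists of numbers $b_{xD}\in[0,1]$, nonzero only if $x\in X_1$ and $D\in\cS$ is eligible for $x$, such that
\[ \sum_D b_{xD}\le\kappa'(x)\quad\forall x\in X_1,\qquad\sum_x b_{xD}\le u(D)/2\quad\forall D\in\cS. \]
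We say that $\cS$ is {\em saturable} if it has a half assignment in which every $D\in\cS$ has load exactly $u(D)/2$. This can be tested by a maximum flow computation. Subfamilies of a saturable family are saturable, so Line~3 is implemented by one greedy pass over $\cL$.

The call in Line~6 is legitimate. We have $w_D\le1$, and for $x\in X_2$ the eligible sets have total $w$-value at least $256\cdot\lambda(x)/4\ge8\kappa'(x)$. The family $\cN$ is computed without regard to loads. The next lemma shows that this does no harm.

\begin{lemma}
\label{lem:spread}
There is a half assignment to $\cS\cup\cN$ in which every $x\in X_1$ has $\sum_D b_{xD}=\kappa'(x)$.
\end{lemma}
\begin{proof}
Consider first $x\in X_1\setminus X_2$. By the choice of $t(x)$ and the definition of $X_2$, the eligible sets $D\in\cS$ have $\sum_D a_{xD}\ge\lambda(x)/4$. Scale these values so that they sum to $\kappa'(x)$. By (\ref{eq:kappa}), the scaling factor is at most $32$. Each resulting entry is at most $32z_D\le1$. Each load is at most $32z_Du(D)\le u(D)/2$. We thus have a half assignment to $\cS$ that fully serves $X_1\setminus X_2$.

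View it as a flow in the network of half assignments to $\cS$, which includes all of $X_1$, and augment it to a maximum flow $b$. Augmenting paths never reduce the flow on an arc leaving the source, so $X_1\setminus X_2$ stays fully served. Since $\cS$ is saturable, every $D\in\cS$ now has load exactly $u(D)/2$.

Each $x\in X_2$ has at least $\kappa'(x)$ eligible sets in $\cN$, and $\cN$ is disjoint from $\cS$. Divide the unserved part of $\kappa'(x)$ equally among these sets, so that each gets at most $1$. Suppose that some $D\in\cN$ receives load $u(D)/2$ or more. Scale its entries down to a total of exactly $u(D)/2$. Together with $b$, they show that $\cS\cup\{D\}$ is saturable, contradicting the maximality of $\cS$. So no set of $\cN$ is overloaded.
\end{proof}

\subsection{Anchored Clients}
A client that is not spread places little demand on light sets. We cannot simply move this demand to the heavy sets, since they may be full.

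We first simplify the values $a_{xH}$ for $H\in\cH$. Consider the bipartite graph of the pairs $(x,H)$ with $0<a_{xH}<1$. While it has a cycle, alternately raise and lower the values along the cycle until one of them reaches $0$ or $1$. Call the resulting values $\bar a_{xH}$. They lie in $[0,1]$ and have the same sum at every client and at every heavy set as before. Their fractional entries form a forest.

Root each nontrivial tree at a heavy set. A client of degree at least two has a child, and no two clients share a child. So there are at most $|\cH|$ such clients.

Now let $0<\lambda(x)<1/8$. The sum $\sum_H\bar a_{xH}=\kappa(x)-\lambda(x)$ is not an integer, so $x$ has degree at least one. If its degree is exactly one, with neighbor $H$, then $\bar a_{xH}=1-\lambda(x)$, and we say that $x$ is {\em anchored} at $H$. Let $X_H$ be the set of clients anchored at $H$. For $\mathcal A\subseteq\cL$, define
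\[ e_H=\sum_{x\in X_H}\lambda(x),\qquad
g_H(\mathcal A)=\sum_{x\in X_H}\min\Big\{1,\ \sum_{D\in\mathcal A}\frac{a_{xD}}{2z_D}\Big\}. \]
Here $e_H$ is the extra load that $H$ would incur by absorbing the light demand of its anchored clients. The quantity $g_H(\mathcal A)$ is the load that $\mathcal A$ can take off $H$. The function $g_H$ is monotone and submodular, and $g_H(\varnothing)=0$.

\begin{claim}
\label{cl:mean}
The sample $\cR$ of Line~8 satisfies $\E[g_H(\cR)]\ge4e_H$.
\end{claim}
\begin{proof}
Fix $x\in X_H$. Let $Y_D=a_{xD}/(2z_D)$ if $D\in\cR$, and $Y_D=0$ otherwise. These variables are independent, lie in $[0,1]$, and have means $8a_{xD}$. Since $\min\{1,\sum_DY_D\}\ge1-\prod_D(1-Y_D)$, the term of $x$ has expectation at least $1-e^{-8\lambda(x)}$. This is at least $4\lambda(x)$, because $8\lambda(x)\le1$.
\end{proof}

To compute $\cG_H$, start from the empty family and repeatedly add the light set that increases $g_H$ the most. Stop as soon as the value is at least $e_H$. This does happen, since $g_H(\cL)\ge e_H$ by Claim~\ref{cl:mean}. After Lines~9 and~10, we have $g_H(\cR')\ge e_H$ for every heavy set $H$.

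\begin{lemma}
\label{lem:deficiency}
The family $\cH\cup\cS\cup\cN\cup\cR'$ has a partial assignment of deficiency at most $|\cH|/8$.
\end{lemma}
\begin{proof}
Start with the assignment $\bar a$ to the heavy sets. It respects their capacities and fully serves every client with $\lambda(x)=0$.

For each spread client, lower its heavy entries until they sum to $\kappa(x)-\kappa'(x)$. Serve the rest of its demand by Lemma~\ref{lem:spread}. This uses at most half the capacity of each light set.

For $x\in X_H$, let $\rho(x)\in[0,1]$ be the term of $x$ in $g_H(\cR')$. Assign a total of $\rho(x)$ to $\cR'$, giving each $D$ at most $a_{xD}/(2z_D)\le1/2$. Change the entry of $x$ at $H$ from $1-\lambda(x)$ to $1-\rho(x)$. Then $x$ is fully served. The load of $H$ changes by $e_H-g_H(\cR')\le0$. From all anchored clients together, a light set $D$ receives at most $\sum_x a_{xD}/(2z_D)\le u(D)/2$.

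Each remaining client has degree at least two in the forest, and lacks only $\lambda(x)<1/8$. There are at most $|\cH|$ of them.
\end{proof}

\section{Approximation Ratio}
\label{sec:ratio}
It remains to count the sets selected by the algorithm. The bounds
\[ |\cH|\le256z^*,\qquad\E|\cN|\le256\gamma z^*,\qquad\E|\cR|\le16z^* \]
are immediate, where $\gamma$ is the rounding factor of the ranking. The next two lemmas account for the saturable family and for the greedy families.

\begin{lemma}
\label{lem:saturable}
$|\cS|\le64z^*$.
\end{lemma}
\begin{proof}
Let $\sigma(x)=\sum_D a_{xD}/u(D)$. The capacity constraints in (\ref{eq:lp}) give $\sum_x\sigma(x)\le z^*$.

Let $D$ be eligible for $x\in X_1$. By the minimality of $t(x)$, the light sets $D'$ of rank at least $t(x)$ have $\sum_{D'}a_{xD'}\ge\lambda(x)/2$. Each of them has $u(D')\le2u(D)$ by (\ref{eq:rank}). Hence $\sigma(x)\ge\lambda(x)/(4u(D))$. Taking a half assignment $b$ that saturates $\cS$, and using (\ref{eq:kappa}), we get
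\[ |\cS|=\sum_{x\in X_1}\sum_{D\in\cS}\frac{2b_{xD}}{u(D)}
\le\sum_{x\in X_1}\kappa'(x)\,\frac{8\sigma(x)}{\lambda(x)}\le64z^*. \qedhere \]
\end{proof}

A greedy family may be large, but in that case it is unlikely to be needed.

\begin{lemma}
\label{lem:repair}
For every $H\in\cH$, we have $|\cG_H|\cdot\Pr[g_H(\cR)<e_H]\le2$.
\end{lemma}
\begin{proof}
Let $s=|\cG_H|$. We may assume that $s\ge2$, so $e_H>0$. Let $\cG'$ consist of the first $s-1$ greedy choices, and define
\[ h(\mathcal A)=g_H(\mathcal A\cup\cG')-g_H(\cG'). \]
This function is monotone and submodular, and $h\le g_H$. The greedy gains are non-increasing and $g_H(\cG')<e_H$. So every marginal value of $h$ is at most $\theta=e_H/(s-1)$. By Claim~\ref{cl:mean}, the mean $\mu=\E[h(\cR)]$ is at least $3e_H$.

The Efron--Stein inequality~\cite{BLM} gives
\[ \operatorname{Var}h(\cR)\le\E\sum_{D\in\cR}\big(h(\cR)-h(\cR\setminus\{D\})\big)^2
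\le\theta\,\E\sum_{D\in\cR}\big(h(\cR)-h(\cR\setminus\{D\})\big)\le\theta\mu. \]
The last step uses submodularity and $h(\varnothing)=0$. The function $\mu/(\mu-e_H)^2$ decreases for $\mu>e_H$. So Chebyshev's inequality yields
\[ \Pr[g_H(\cR)<e_H]\le\Pr[h(\cR)<e_H]\le\frac{\theta\mu}{(\mu-e_H)^2}\le\frac{3}{4(s-1)}. \]
Multiplying by $s$ gives at most $3/2$.
\end{proof}

Thus Line~10 adds at most $2|\cH|$ sets in expectation. By Lemmas~\ref{lem:complete} and~\ref{lem:deficiency}, Line~11 adds at most $|\cH|/8$. The expected size of the output is therefore at most
\[ \Big(1+2+\frac18\Big)256z^*+64z^*+16z^*+256\gamma z^*=(880+256\gamma)z^*. \]
Every step takes polynomial time, and we arrive at the general reduction.

\begin{theorem}
\label{thm:reduction}
For any set system with a ranking of rounding factor $\gamma$, the algorithm $\cover$ returns a feasible subfamily of expected size at most $(880+256\gamma)z^*$.
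\end{theorem}

With uniform capacities all sets can be given the same rank, and an outer cover is then an ordinary multi-cover. In general, $\lfloor\log_2u(D)\rfloor$ takes at most $1+\log_2n$ values. Lemma~\ref{lem:few} therefore gives the following.

\begin{theorem}
\label{thm:general}
In set systems of shallow cell complexity $(\varphi,c)$, capacitated multi-cover has an $O(\log(2\varphi(m)))$ approximation for uniform capacities. For arbitrary capacities it has an $O(\log(2\varphi(m))+\log\log n)$ approximation. For disks, pseudo-disks and halfspaces in $\Real^3$, these ratios are $O(1)$ and $O(\log\log n)$ respectively.
\end{theorem}

Using Lemma~\ref{lem:mono} instead, we obtain our main result for disks.

\begin{theorem}
\label{thm:main}
For disks in the plane with monotone capacities, and clients with arbitrary demands, the algorithm $\cover$ runs in polynomial time. It returns a feasible subfamily whose expected size is $O(1)$ times the optimum.
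\end{theorem}

\subsection{A Matching Integrality Gap}
All of our bounds are relative to $z^*$. In this sense, the bound for arbitrary capacities cannot be improved.

\begin{theorem}
\label{thm:gap}
There are instances with disks, unit demands and arbitrarily large $n$ in which every feasible subfamily has size $\Omega(\log\log n)\cdot z^*$.
\end{theorem}
\begin{proof}
We use a theorem of Pach and Tardos~\cite{PT}. For every small $\varepsilon>0$, there is a finite family of axis-parallel rectangles with the following property. Any subfamily that covers all points lying in at least an $\varepsilon$ fraction of the rectangles has size $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$.

Rectangles have bounded dual VC-dimension. So there is a subfamily of $m=O(\varepsilon^{-3})$ rectangles in which each of those points has depth at least $\varepsilon m/2$~\cite{VC}. Pick one point from each cell of this subfamily that has depth at least $\varepsilon m/2$. We obtain $N=O(m^2)$ points, and covering them with these rectangles still requires $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$ of them.

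Number the points $p_1,\dots,p_N$ by abscissa, and let $h_i\in\{1,\dots,N\}$ be the position of $p_i$ in order of ordinate. Discard rectangles containing no point. Each remaining rectangle $R$ has integers $\alpha,\beta,\sigma,\tau$ in $\{1,\dots,N\}$ such that $p_i\in R$ exactly when $\alpha\le i\le\beta$ and $\sigma\le h_i\le\tau$. We express three of these four inequalities by a disk, and the fourth by its capacity.

Let $q_i=(i,-(2N)^{-h_i})$. Let $D_R$ be the disk whose boundary passes through $(\alpha-\frac12,0)$ and $(\beta+\frac12,0)$, and whose lowest point is at depth $s=\frac12(2N)^{1-\sigma}$ below the axis. As $s\le\frac12$, the center is not below the axis. So $D_R$ contains no $q_i$ with $i\notin[\alpha,\beta]$. For $i\in[\alpha,\beta]$, convexity shows that at abscissa $i$ the disk extends to a depth between $s/N=(2N)^{-\sigma}$ and $s<(2N)^{1-\sigma}$. Hence
\[ q_i\in D_R\quad\Longleftrightarrow\quad\alpha\le i\le\beta\ \text{ and }\ h_i\ge\sigma. \]

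Let $K=N(m+1)$. Give $D_R$ capacity $K^\tau$, and place $mK^{h_i-1}+1$ clients at $q_i$. The disks with $\tau<h_i$ cannot serve all these clients, even together. So any feasible subfamily includes a disk $D_R$ with $p_i\in R$. It thus yields a cover by rectangles, and has size $\Omega(\varepsilon^{-1}\log\varepsilon^{-1})$.

On the other hand, set $z_D=\min\{1,2/(\varepsilon m)\}$ for every disk. Divide each client at $q_i$ equally among the disks $D_R$ with $p_i\in R$. Each share is at most $z_D$. The disk $D_R$ receives shares from at most $N(mK^{\tau-1}+1)\le K^\tau$ clients. So (\ref{eq:lp}) holds, even after truncating capacities at $n$, and $z^*\le2/\varepsilon$.

The gap is therefore $\Omega(\log\varepsilon^{-1})$. Since $n\le K^N$, we have $\log\log n=O(\log\varepsilon^{-1})$.
\end{proof}

\section{Concluding Remarks}
We have not tried to optimize the constants. Theorem~\ref{thm:gap} limits only algorithms that are analyzed against (\ref{eq:lp}). It remains open whether some other method achieves a constant factor for disks with arbitrary capacities.

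A second question concerns disks with weights. Our analysis charges the sets added in Lines~10 and~11 to heavy sets, which requires all sets to cost about the same. For general set systems this cannot be avoided, because weighted vertex cover with hard capacities is as hard to approximate as set cover~\cite{CN}. A constant factor approximation for weighted disks would therefore have to use geometry in the treatment of the anchored clients as well.

\end{document}
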